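# Exact simulation of non-Hermitian disordered lattices in passive linear circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Hermitian skin effect has been observed in a passive RLC ladder whose component values grow geometrically along the chain. That ladder reaches only open chains, and its values span a range exponential in the length. Here we show theoretically that neither restriction is inherent in passive circuits. Every finite-range non-Hermitian lattice, in any dimension and with open or periodic boundaries, is simulated exactly at all frequencies by a local RLC circuit whose values stay in a size-independent range. The cost is a uniform damping. We find its sharp threshold, which can lie below the known passivity threshold. For disordered Hatano–Nelson chains we also obtain the exact trade-off between damping and component spread, in terms of the Lyapunov exponent. In the non-reciprocal Aubry–André model, the skin phase requires either a finite damping or an exponential spread, and both costs vanish at the localization transition.

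## I. Introduction

Lattices with unequal left and right hopping accumulate their eigenstates at a boundary. This non-Hermitian skin effect (NHSE) is tied to the winding of the complex spectrum under periodic boundary conditions (PBC) [1,2]. Its simplest example is the Hatano–Nelson (HN) chain, where it competes with Anderson localization (AL) [3].

Circuits are a convenient platform for these effects, but unequal hopping is usually produced by amplifiers [4]. Following a proposal of Jiang *et al.* [5], Su *et al.* [6] avoided amplifiers by scaling the components of an RLC ladder by a factor $g$ from cell to cell. They observed the NHSE and its suppression by a quasiperiodic potential under open boundary conditions (OBC). Their ten cells already span three decades of component values, and a hundred cells would span more than thirty. Closing the ladder does not give the HN ring, because its effective Hamiltonian remains similar to a Hermitian matrix.

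Other passive designs realize particular models. They include the reciprocal skin effect [7,8], two coupled HN chains at one resonance frequency [9], and imaginary gauge fields induced by a graded reservoir [10]. The Schrödinger equation has also been mapped to classical oscillators [11] and to particular circuits [12].

A passive realization of a Hamiltonian $H$ needs a uniform damping $\gamma$. If $H-i\gamma$ is itself the generator of a passive device, $\gamma$ must be at least the largest eigenvalue of $(H-H^\dagger)/2i$ [13,14]. Reference [15] studies how the required loss depends on the range of the loss channels. To our knowledge, it was not known which lattices a passive circuit can simulate exactly, or what the least damping and component spread are when auxiliary nodes are allowed. In this paper we answer these questions. All results are analytical and concern ideal components.

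## II. Uniform non-reciprocal circuit

Our main example is

$$H=\sum_n\big(J_R|n+1\rangle\langle n|+J_L|n\rangle\langle n+1|+\Delta_n|n\rangle\langle n|\big),\tag{1}$$

with $J_L>J_R>0$ and bounded real $\Delta_n$. We write

$$g=J_L/J_R,\qquad J=\sqrt{J_LJ_R},\qquad h=\tfrac12\ln g,\qquad \delta=J_L-J_R .$$

More generally, we consider families $H_N$ on finite subsets of $\mathbb Z^d$ or on discrete tori, with a bounded number of orbitals per site. A family of matrices is *local* if its entries and its range are bounded. Throughout, "bounded" and "constant" mean independent of the size $N$. Sums, products and adjoints of local matrices are local, and local matrices have bounded norm.

A circuit consists of positive resistors, inductors and capacitors, with no transformers, gyrators or active elements. Each orbital $n$ has four input terminals, held by voltage sources at $\mathrm{Re}[i^ku_n(t)]$ for $k=0,1,2,3$. It also has four output nodes. The circuit *simulates $H$ with damping $\gamma$* if, for every smooth drive starting from rest, the output voltages are $\mathrm{Re}[i^k\psi_n(t)]$ with

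$$\dot\psi=-[\gamma+i(\Omega+H)]\psi+cu .\tag{2}$$

The coupling $c>0$ and the real carrier frequency $\Omega$ are constants, so no site-dependent rescaling of the data is allowed. The impulse response is $c\,e^{-(\gamma+i\Omega)t}e^{-iHt}$. After a Laplace transform,

$$\hat\psi(s)=ic\,(E-H)^{-1}\hat u(s),\qquad E=i(s+\gamma)-\Omega .\tag{3}$$

The ladder of Refs. [5,6] also measures the Green function $(E-H)^{-1}$, along a different curve $E(s)$.

A *simulator* is a family of such circuits with a bounded number of nodes per site, a bounded number of elements per node, and elements of bounded length. Each output node must have an element to ground. The *value* of an element is its capacitance, conductance or inverse inductance, in fixed units. The *spread* $\sigma_N$ is the largest value divided by the smallest. A simulator is *bounded* if $\sigma_N$ is bounded. The graded ladder has $\sigma_N\sim g^N$.

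Reciprocity seems to forbid Eq. (2), because the nodal matrices of an RLC circuit are symmetric. We therefore set $B=\gamma+i(\Omega+H)$ and build the equation

$$\Big(\frac{d}{dt}+B^\dagger\Big)\big(\dot\psi+B\psi-cu\big)=0 .\tag{4}$$

The second bracket vanishes initially, so it vanishes at all times, which is Eq. (2). Expanding Eq. (4) gives

$$\ddot\psi+(B+B^\dagger)\dot\psi+B^\dagger B\,\psi=c\,(\dot u+B^\dagger u).\tag{5}$$

The three matrices on the left are Hermitian. They can serve as the capacitance, conductance and inverse inductance matrices. Factorizations of this kind are classical for damped oscillations [16]. Here the input network is matched to the factor $B^\dagger$, so that the modes of this factor are never excited.

Complex entries are produced by permuting wires, as in polyphase filters and topological circuits [17]. A *bundle of twist $p$* from $m$ to $n$ consists of four equal elements, joining node $(m,k)$ to node $(n,k+p)$ with $k$ taken modulo 4. Table I gives the resulting circuit for Eq. (1).

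**Table I.** Elements attached to site $n$, with $\Omega_n=\Omega+\Delta_n$. Under OBC, bundles to missing sites or inputs are omitted.

| Type | From $n$ to | Twist | Value |
|---|---|---|---|
| capacitor | ground | – | $1$ |
| resistor | $n+1$ | 3 | $\delta$ |
| resistor | input $n$ | 0 | $c$ |
| resistor | ground | – | $2\gamma$ minus the other conductances at the node |
| inductor | $n+1$ | 2 | $\Omega_nJ_L+\Omega_{n+1}J_R$ |
| inductor | $n+1$ | 3 | $\gamma\delta$ |
| inductor | $n+2$ | 2 | $J_LJ_R$ |
| inductor | input $n$ | 0 | $c\gamma$ |
| inductor | inputs $n-1,\ n,\ n+1$ | 3 | $cJ_L,\ c\Omega_n,\ cJ_R$ |
| inductor | ground | – | $(B^\dagger B)_{nn}$ minus the other inverse inductances at the node |

**Proposition 1.** *Let $\gamma>\delta$ and $0<c<2(\gamma-\delta)$, and let $\Omega$ be a large enough constant. Then Table I is a bounded simulator of Eq. (1) for every $N\ge5$, under OBC and under PBC.*

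The derivation is given in Appendix A. For example, take the hoppings $J_R=1$, $J_L=2.2$ of Ref. [6] and any potential with $|\Delta_n|\le6$. With $\gamma=1.5$, $c=0.3$ and $\Omega=18$, all values lie between $0.3$ and $585$, whatever the length.

Under PBC, the poles of Eq. (3) give the complex spectrum of the ring. Shifting by $p$ the twists of all bundles that cross one bond in the forward direction, and by $-p$ those that cross it backward, inserts a flux $\Phi=p\pi/2$. Since $\det[E-H(\Phi)]$ is a trigonometric polynomial of degree one in $\Phi$, these four settings determine the winding number [2] of the disordered ring.

## III. Dynamic response and minimal damping

We now ask how small $\gamma$ can be for an arbitrary local family. Its growth rate is

$$\gamma_*=\inf\Big\{\eta:\ \sup_N\,\sup_{t\ge0}\,e^{-\eta t}\|e^{-iH_Nt}\|<\infty\Big\}.\tag{6}$$

**Theorem 1.** *A local family $H_N$ has a bounded simulator for every $\gamma>\gamma_*$, and for no $\gamma<\gamma_*$.*

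The negative part follows from a limit on voltage gain, derived in Appendix B. Suppose that at most $q$ elements meet each input terminal. Then $H_N$ has no eigenvalue with $\mathrm{Im}\,E>\gamma$, and for $\mathrm{Re}\,s>0$,

$$c\,\|(E-H_N)^{-1}\|\le\sqrt{8q\,\sigma_N}\;\frac{\max(1,|s|^2)}{\mathrm{Re}\,s}.\tag{7}$$

This holds for any wiring and any number of auxiliary nodes.

The positive part needs more than Eq. (5), whose conductance matrix $B+B^\dagger$ is not positive below the threshold of Refs. [13,14]. We first embed the model in a larger lattice.

**Proposition 2.** *Let $A$ be local, with $\|e^{-tA}\|\le Ke^{-\epsilon t}$ for constants $K,\epsilon>0$. After adding a bounded number of auxiliary orbitals per site, there are a local Hermitian matrix $\mathcal H$, a diagonal matrix $\Gamma$ with two constant positive values, and a local matrix $\Theta$ such that*

$$(\Gamma+i\mathcal H)\,\Theta=\Theta A,\qquad \Theta=\begin{pmatrix}1\\ *\end{pmatrix}.\tag{8}$$

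Thus a uniformly stable lattice is an exact invariant sector of a Hermitian lattice with on-site loss, and the original orbitals carry the original wave function. Dilations built from a metric operator are known [18], as is the spatial decay of Lyapunov metrics [19]. What we need, and prove in Appendix C, is an exact dilation of strictly finite range with purely on-site loss.

Theorem 1 does not contradict Refs. [13,14]. The enlarged lattice is passive, and $H$ appears in its input–output response with the attenuation $c$. The improvement can nevertheless be substantial. For a translation-invariant model on tori, $\gamma_*$ is the largest imaginary part of the Bloch spectrum, since the Bloch resolvent is bounded above that level by compactness. Any such model with real bands can therefore be simulated with arbitrarily small damping, however large $H-H^\dagger$ is.

## IV. Cost of simulating the skin effect and localization

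We return to Eq. (1), with a bounded stationary ergodic potential. Let $H_0$ be the Hermitian chain with hopping $J$ and the same potential, and let $\nu$ be its density of states. Its Lyapunov exponent is given by the Thouless formula [20]. We define

$$\mathcal L(E)=\int\ln|E-x|\,d\nu(x)-\ln J,\qquad \Lambda(\gamma)=\min_{x\in\mathbb R}\mathcal L(x+i\gamma).\tag{9}$$

For $\gamma>0$, the function $\Lambda$ is continuous, strictly increasing and unbounded. The comparison of $\mathcal L$ with $h$ is known to govern the spectrum and the amplification of the HN chain [3,21,22]. It also fixes the cost of a circuit.

**Theorem 2.** *Fix $\gamma>0$ and set*

$$\kappa(\gamma)=2\max\{0,\ h-\Lambda(\gamma)\}.\tag{10}$$

*Almost surely, every simulator of the open chain with damping $\gamma$ has $\liminf_N N^{-1}\ln\sigma_N\ge\kappa(\gamma)$. For every $\epsilon>0$ there is one with $\limsup_N N^{-1}\ln\sigma_N\le\kappa(\gamma)+\epsilon$.*

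Damping, localization and grading can therefore replace one another. Only the part of the imaginary gauge field $h$ that exceeds the decay rate $\Lambda(\gamma)$ must be supplied by grading.

Now take the non-reciprocal Aubry–André (AA) model, $\Delta_n=2\Delta\cos(2\pi\beta n+\varphi)$ with $\Delta>0$. Its transition from the skin phase to the localized phase is at $\Delta=J_L$ [5]. Define $\gamma_{\rm AA}=\inf\{\gamma>0:\Lambda(\gamma)>h\}$.

**Theorem 3.** *For every irrational $\beta$ and every $\varphi$, Theorem 2 holds, together with the following statements.*

*(a) For $\gamma>\gamma_{\rm AA}$, the open chains and all sufficiently long rings have bounded simulators.*

*(b) For $0<\gamma<\gamma_{\rm AA}$, the open chains require an exponential spread. Sufficiently long rings cannot be simulated with any spread.*

*(c) If $\Delta\ge J_L$, then $\gamma_{\rm AA}=0$. If $\Delta<J_L$, then $0<\gamma_{\rm AA}\le J_L-\Delta^2/J_L$.*

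*(d) At weak damping, the optimal spread per site is*

$$\lim_{\gamma\downarrow0}e^{\kappa(\gamma)}=\begin{cases}g,&\Delta\le J,\\ (J_L/\Delta)^2,&J\le\Delta\le J_L,\\ 1,&\Delta\ge J_L.\end{cases}\tag{11}$$

The ratio $g$ used in Refs. [5,6] is thus the optimal rate at weak damping precisely when $\Delta\le J$. In the localized phase no grading is needed at all. The passivity threshold of Refs. [13,14] tends to $\delta$ for long chains at every $\Delta$. By (c), the true threshold is strictly smaller whenever $\Delta>J$, and it falls to zero at the transition.

Random disorder behaves differently, because it contains arbitrarily long, nearly clean regions. Their effect on the spectrum is well known [23].

**Proposition 3.** *For independent, identically distributed, bounded $\Delta_n$, almost surely $\gamma_*=\delta$ under both OBC and PBC.*

For random disorder of any strength, the explicit circuit of Table I therefore reaches the optimal damping threshold among all bounded simulators. The proofs for this section are in Appendix D.

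## V. Conclusion

Passive reciprocal RLC circuits with a bounded range of values simulate every local non-Hermitian lattice, and the damping threshold is the growth rate $\gamma_*$. For disordered HN chains, Eq. (10) gives the exact exponential cost of working with less damping. In the AA model this cost separates the skin phase from the localized phase.

The general construction has practical limits. Its range, its number of auxiliary nodes, $\Omega$ and $1/c$ are independent of $N$, but may grow as $\gamma$ approaches $\gamma_*$. We make no claim at $\gamma=\gamma_*$. Recovering the undamped evolution multiplies measurement noise by $e^{\gamma t}$.

Component errors do not accumulate with size in the bounded circuits built here. At real frequency, the Hermitian part of the nodal matrix is at least the smallest conductance to ground, so its inverse is bounded. Relative errors $\epsilon$ then change the response by $O(\epsilon)$ in norm, on any compact band that excludes zero frequency. Exponentially small matrix elements are not protected by this estimate. Table I is the natural candidate for an experiment.

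## References

[1] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[2] Z. Gong *et al.*, Phys. Rev. X **8**, 031079 (2018).

[3] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[4] T. Helbig *et al.*, Nat. Phys. **16**, 747 (2020).

[5] H. Jiang, L.-J. Lang, C. Yang, S.-L. Zhu and S. Chen, Phys. Rev. B **100**, 054301 (2019).

[6] L. Su, H. Jiang, Z. Wang, S. Chen and D. Zheng, arXiv:2211.07473.

[7] T. Hofmann *et al.*, Phys. Rev. Research **2**, 023265 (2020).

[8] K. H. Fung and C. T. Chan, arXiv:2608.01520.

[9] X. Zhang, B. Zhang, W. Zhao and C. H. Lee, SciPost Phys. **16**, 002 (2024).

[10] H. Nie, C. Jiang, X. Shen and L. Xu, arXiv:2603.17557.

[11] T. E. Skinner, Phys. Rev. A **88**, 012110 (2013); J. S. Briggs and A. Eisfeld, arXiv:1309.1746.

[12] M. Ezawa, arXiv:1908.02020.

[13] H. Schomerus, arXiv:2207.09014.

[14] A. McDonald, R. Hanai and A. A. Clerk, arXiv:2103.01941.

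[15] A. Mastiukova, arXiv:2609.13496.

[16] M. G. Krein and H. Langer, Integr. Equ. Oper. Theory **1**, 364 (1978).

[17] M. J. Gingell, Electr. Commun. **48**, 21 (1973); J. Ningyuan *et al.*, Phys. Rev. X **5**, 021031 (2015); V. V. Albert, L. I. Glazman and L. Jiang, Phys. Rev. Lett. **114**, 173902 (2015).

[18] U. Günther and B. F. Samsonov, Phys. Rev. Lett. **101**, 230404 (2008).

[19] N. Motee and Q. Sun, arXiv:1402.4148.

[20] J. Avron and B. Simon, Duke Math. J. **50**, 369 (1983).

[21] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[22] C. Fortin, K. Wang and T. Pereg-Barnea, arXiv:2509.05842; K. Sun and H. Hu, arXiv:2507.09447.

[23] E. B. Davies, Commun. Math. Phys. **216**, 687 (2001); L. N. Trefethen, M. Contedini and M. Embree, Commun. Pure Appl. Math. **54**, 595 (2001).

[24] M. A. Dritschel, Integr. Equ. Oper. Theory **49**, 11 (2004).

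[25] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[26] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

## Appendix A: Circuit design

### 1. Wiring

Give each orbital $j$ four nodes with voltages $\mathrm{Re}(i^k\Psi_j)$. Consider elements of one type. Let $Y$ be the real operation that turns voltage into current for unit value, namely $d/dt$, $1$ or $\int dt$. A bundle of value $a$ and twist $p$ from $j$ to $j'$ draws the currents

$$Y\,\mathrm{Re}\big[i^ka(\Psi_j-i^p\Psi_{j'})\big]\quad\text{and}\quad Y\,\mathrm{Re}\big[i^ka(\Psi_{j'}-i^{-p}\Psi_j)\big]$$

from the nodes $(j,k)$ and $(j',k)$. For a bundle to input $n$, replace $\Psi_{j'}$ by $u_n$.

Write $|z|_1=|\mathrm{Re}\,z|+|\mathrm{Im}\,z|$. We call positive site weights $w$ *slowly varying* if $|\ln w_j-\ln w_{j'}|$ is at most a constant times the distance between the sites. Let $W=\mathrm{diag}(w_j)$.

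**Lemma A1.** *Let $w$ be slowly varying, let $M$ be Hermitian, and let $W^{-1}M$ and $W^{-1}F$ be local. Suppose that for a constant $\epsilon>0$,*

$$M_{jj}-\sum_{j'\ne j}|M_{jj'}|_1-\sum_n|F_{jn}|_1\ge\epsilon w_j .\tag{A1}$$

*Then elements of any one type can be wired to draw the current $Y\,\mathrm{Re}[i^k(M\Psi-Fu)_j]$ from node $(j,k)$. Every node has an element to ground, and all values at $j$ are within a constant factor of $w_j$.*

*Proof.* Every complex $z$ equals $\sum_{p=0}^3a_pi^p$ with $a_p\ge0$ and $\sum_pa_p=|z|_1$. Apply this to $-M_{jj'}$ and to $F_{jn}$, and use bundles of values $a_p$. Complete the diagonal with elements to ground, whose values are the left side of Eq. (A1).

Some $a_p$ may be very small. For each coupled pair, add to all four $a_p$ the same amount, equal to $\epsilon'$ times the smaller of the two weights. Since $\sum_pi^p=0$, the off-diagonal entries do not change. Each row has a bounded number of entries, so for a small constant $\epsilon'$ the compensated ground value is still at least $\epsilon w_j/2$. ∎

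### 2. Proof of Proposition 1

Use $W=1$. For the resistors, $(B+B^\dagger)_{nn}=2\gamma$, $(B+B^\dagger)_{n,n+1}=i\delta$ and $F=c$. The ground conductance is at least $2\gamma-2\delta-c>0$.

For the inductors, in the bulk,

$$\begin{aligned}(B^\dagger B)_{nn}&=\gamma^2+\Omega_n^2+J_L^2+J_R^2,\\ (B^\dagger B)_{n,n+1}&=\Omega_nJ_L+\Omega_{n+1}J_R+i\gamma\delta,\\ (B^\dagger B)_{n,n+2}&=J_LJ_R .\end{aligned}$$

Row $n$ of $F=cB^\dagger$ has the entries $-icJ_L$, $c(\gamma-i\Omega_n)$ and $-icJ_R$, in columns $n-1$, $n$ and $n+1$. These entries give Table I.

Let $S=J_L+J_R$ and $|\Delta_n|\le v$, and take $\Omega>v$. The inverse inductance to ground is at least

$$\Omega_n^2-(2S+c)\Omega_n-(2v+c)S+(\gamma-\delta)^2-c\gamma ,$$

which is positive for large $\Omega$. At an open end the diagonal loses $J_L^2$ or $J_R^2$, while a larger bundle disappears, so positivity persists. In the numerical example $12\le\Omega_n\le24$, the displayed bound exceeds $23$, and the diagonal is below $585$.

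The time derivative of Kirchhoff's current law is now Eq. (5). Every node has a capacitor to ground, so the solution from rest is unique, and it is the four-phase solution of Eq. (2). ∎

### 3. Weighted circuits

**Lemma A2.** *Let $w$ be slowly varying, and let $B_0$ and $\Theta$ be local. Suppose that $WB_0+B_0^\dagger W$ is diagonal and at least $\epsilon W$, for a constant $\epsilon>0$. For a small constant $c$ and a large constant $\Omega$, there is a circuit obeying*

$$\dot\Psi+(B_0+i\Omega)\Psi=c\,\Theta u\tag{A2}$$

*from rest. Its range and number of elements per node are bounded, and its values at $j$ are within a constant factor of $w_j$.*

*Proof.* Put $B=B_0+i\Omega$ and expand $(d/dt+B^\dagger)W(\dot\Psi+B\Psi-c\Theta u)=0$. This is the derivative of Kirchhoff's law with the following pairs $(M,F)$:

- capacitors: $(W,\ 0)$;
- resistors: $(WB_0+B_0^\dagger W,\ cW\Theta)$;
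- inductors: $(B^\dagger WB,\ cB^\dagger W\Theta)$.

The first pair satisfies Eq. (A1), and the second does so for small $c$. For the third,

$$B^\dagger WB=\Omega^2W+i\Omega(B_0^\dagger W-WB_0)+B_0^\dagger WB_0 .$$

Row $j$ of the last two terms, and of $F$, has absolute sum $O(\Omega)w_j$. Hence Eq. (A1) holds for large $\Omega$, and Lemma A1 gives the circuit. The vector $W(\dot\Psi+B\Psi-c\Theta u)$ solves a homogeneous first-order equation with zero initial value, so it vanishes. ∎

## Appendix B: Bound on the voltage gain

Fix $s$ with $\mathrm{Re}\,s>0$, and put $\rho=\max(|s|,|s|^{-1})$ and $\alpha=\mathrm{Re}\,s/|s|$. An element $e$ of value $a$ has admittance $y_e=as$, $a$ or $a/s$. Therefore

$$\mathrm{Re}\,y_e\ge\alpha|y_e|,\qquad a_{\min}/\rho\le|y_e|\le a_{\max}\rho .$$

Let $V$ be the vector of Laplace-transformed voltages. Let $U$ equal $V$ on the input terminals and zero elsewhere. Write $V_e$ and $U_e$ for the differences across $e$.

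Multiply Kirchhoff's law at each undriven node by its conjugate voltage and sum. This gives Tellegen's identity

$$\sum_ey_e|V_e|^2=\sum_ey_eV_e\overline{U_e}.$$

Put $\Sigma=\sum_e|y_e||V_e|^2$. Taking real parts and using the Cauchy–Schwarz inequality,

$$\alpha^2\Sigma\le\sum_e|y_e||U_e|^2\le2q\,a_{\max}\rho\,\|U\|^2 .$$

Each output node has an element to ground, so $\Sigma\ge(a_{\min}/\rho)\|V_{\rm out}\|^2$. Hence

$$\|V_{\rm out}\|^2\le2q\,\sigma_N\,\rho^2\alpha^{-2}\|U\|^2.\tag{B1}$$

Choose the drive $u(t)=u^0f(t)$, with $f$ real and $u^0$ a complex vector. Then $\|U\|^2=2\|u^0\|^2|\hat f|^2$. Also $\hat\psi_n=V_{n,0}-iV_{n,1}$, so $\|\hat\psi\|^2\le2\|V_{\rm out}\|^2$. Equation (3) holds for large $\mathrm{Re}\,s$ and extends as an identity between rational transfer functions. Equation (B1) then excludes poles in $\mathrm{Re}\,s>0$ and gives Eq. (7), since $\rho/\alpha=\max(1,|s|^2)/\mathrm{Re}\,s$.

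We also need the following implication, for any family with $\|H_N\|\le K$ and any $\eta\ge-K$.

**(R)** *If no eigenvalue has $\mathrm{Im}\,E\ge\eta$, and the resolvent is bounded on the segment $\mathrm{Im}\,E=\eta$, $|\mathrm{Re}\,E|\le K+1$, then $\|e^{-iH_Nt}\|\le Ce^{\eta t}$ for a constant $C$.*

To see this, integrate $e^{-iEt}(E-H_N)^{-1}/2\pi i$ around the rectangle $|\mathrm{Re}\,E|\le K+1$, $-K-1\le\mathrm{Im}\,E\le\eta$. On the other three sides the resolvent has norm at most 1.

For a bounded simulator, Eq. (7) supplies the hypothesis of (R) for every $\eta>\gamma$. Thus $\gamma\ge\gamma_*$, which is the negative part of Theorem 1. ∎

## Appendix C: Local embedding

### 1. A local square root

The first step is an analogue, for disordered lattices, of the factorization of strictly positive trigonometric polynomials [24].

**Lemma C1.** *A local matrix $M\ge\mu$, with constant $\mu>0$, equals $F^\dagger F$ for a local matrix $F$ with a bounded number of rows per site.*

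*Proof.* The spectrum lies in a fixed interval $[\mu,\mu']$. The Taylor series of $\sqrt{x-\mu/2}$ about the midpoint converges geometrically on this interval. Let $\pi_k$ be its truncation at degree $k$. Then

$$R=M-\mu/2-\pi_k(M)^2$$

has norm at most $C\theta^k$ with $\theta<1$. Its range is $O(k)$, so each row has $O(k^d)$ nonzero entries. Fix $k$ so large that every absolute row sum of $R$ is at most $\mu/4$.

For $m<n$ with $R_{mn}\ne0$, put $v_{mn}=e_m+(\overline{R_{mn}}/|R_{mn}|)e_n$. Then

$$\mu/2+R=\sum_{m<n}|R_{mn}|\,v_{mn}v_{mn}^\dagger+Z,$$

with $Z$ diagonal and positive. Form $F$ by stacking $\pi_k(M)$, the rows $|R_{mn}|^{1/2}v_{mn}^\dagger$ (assigned to the site of $m$), and $Z^{1/2}$. ∎

### 2. Proof of Proposition 2

Choose a constant $\tau$ with $\|e^{-\tau A}\|\le1/4$. Put $T=1-\tau A/m$. As $m\to\infty$, $T^m\to e^{-\tau A}$ at a rate that depends only on $\tau\|A\|$. Fix a constant $m$ with $\|T^m\|\le1/2$. Define the local matrices

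$$P=2\sum_{j=0}^{m-1}(T^j)^\dagger T^j\ge2,\qquad Q=\tfrac12(A^\dagger P+PA).$$

The sum telescopes, giving $P-T^\dagger PT=2[1-(T^m)^\dagger T^m]\ge3/2$. Expanding $T$,

$$\frac{2\tau}{m}Q=P-T^\dagger PT+\frac{\tau^2}{m^2}A^\dagger PA\ge\frac32 .$$

So $Q$ is bounded below by a positive constant. Choose a small constant $\gamma_1>0$ and then a large constant $\gamma_2$, such that

$$P_2=\frac{Q-\gamma_1P}{\gamma_2-\gamma_1}$$

is bounded below by a positive constant and above by $1/2$. Then $P_1=P-1-P_2\ge1/2$. By Lemma C1, $P_1=F_1^\dagger F_1$ and $P_2=F_2^\dagger F_2$ with local $F_1,F_2$. Their rows are the auxiliary orbitals. Set

$$\Theta=\begin{pmatrix}1\\F_1\\F_2\end{pmatrix},\qquad\Gamma=\mathrm{diag}(\gamma_1,\gamma_1,\gamma_2),\qquad\Pi=(1,0,0).$$

These satisfy $\Pi\Theta=1$, $\Theta^\dagger\Theta=P$ and $\Theta^\dagger\Gamma\Theta=Q$.

Let $X=-i(\Theta A-\Gamma\Theta)$. The matrix $\Theta^\dagger X=-\tfrac i2(PA-A^\dagger P)$ is Hermitian. Therefore

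$$\mathcal H=X\Pi+\Pi^\dagger X^\dagger-\Pi^\dagger(\Theta^\dagger X)\Pi$$

is Hermitian and local. Finally,

$$\mathcal H\Theta=X+\Pi^\dagger(X^\dagger\Theta-\Theta^\dagger X)=X,$$

which is Eq. (8). ∎

### 3. Existence of simulators

**Lemma C2.** *Let $H$ be local and let $D=\mathrm{diag}(d_n)$ be slowly varying. Suppose that $\widetilde H=DHD^{-1}$ satisfies $\|e^{-i\widetilde Ht}\|\le Ce^{\eta t}$, with constants $C$ and $\eta<\gamma$. Then $H$ has a simulator with damping $\gamma$ and spread at most a constant times $(\max d_n/\min d_n)^2$.*

*Proof.* Apply Proposition 2 to $A=\gamma+i\widetilde H$. Extend $D$ to a diagonal matrix $\mathcal D$ by giving each auxiliary orbital the weight of its site. Put

$$W=\mathcal D^2,\qquad B_0=\mathcal D^{-1}(\Gamma+i\mathcal H)\mathcal D,\qquad\Theta'=\mathcal D^{-1}\Theta D .$$

Then $B_0$ and $\Theta'$ are local, and

$$WB_0+B_0^\dagger W=2\Gamma W,\qquad B_0\Theta'=\Theta'(\gamma+iH).$$

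Lemma A2 gives a circuit obeying Eq. (A2) with input matrix $\Theta'$. Its solution is $\Psi=\Theta'\psi$, where $\psi$ solves Eq. (2). The top block of $\Theta'$ is the identity, so the original orbitals carry $\psi$. ∎

Taking $D=1$ proves the positive part of Theorem 1.

## Appendix D: Disordered chains

### 1. Green function estimates

For an open chain, $H_{mn}=e^{h(n-m)}(H_0)_{mn}$. With $G=(E-H_0)^{-1}$, it follows that

$$(E-H)^{-1}_{mn}=e^{h(n-m)}G_{mn}.\tag{D1}$$

Fix $\eta>0$. For an interval $I$, let $H_{0,I}$ be the restriction of $H_0$, and define

$$\chi_I(E)=J^{-|I|}\,|\det(E-H_{0,I})|,\qquad\lambda(I)=\inf_{\mathrm{Im}E\ge\eta}\ln\chi_I(E).$$

We use four facts, all for $\mathrm{Im}\,E\ge\eta$.

**(i) Cutting a bond.** A bond is a perturbation of rank two and norm $J$, and Hermitian resolvents have norm at most $1/\eta$. Adding or removing a bond therefore changes $\ln|\det(E-H_0)|$ by at most $C_0=2\ln(1+J/\eta)$. For adjacent intervals,

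$$\lambda(I\cup I')\ge\lambda(I)+\lambda(I')-C_0 .$$

**(ii) Matrix elements.** For $m\le n$, Cramer's rule and (i) give

$$|G_{mn}|=|G_{nm}|=\frac{\chi_{[1,m-1]}\,\chi_{[n+1,N]}}{J\,\chi_{[1,N]}}\le J^{-1}e^{2C_0-\lambda([m,n])}.$$

**(iii) A minimal decay rate.** This is the Combes–Thomas argument [25]. Choose $\mu>0$ with $2J\sinh\mu<\eta$. The chain on $I$ with $h$ replaced by $\mu$ has an anti-Hermitian part of norm at most $2J\sinh\mu$. Its resolvent is thus bounded by $(\eta-2J\sinh\mu)^{-1}$. Its corner element has modulus $e^{\mu(|I|-1)}/(J\chi_I)$. Hence, for a constant $C_1\ge0$,

$$\lambda(I)\ge\mu|I|-C_1 .$$

**(iv) Long intervals.** Almost surely, the eigenvalue distributions of $H_{0,[1,\ell]}$ converge weakly to $\nu$ [20]. Thus $\ell^{-1}\ln\chi_{[1,\ell]}\to\mathcal L$ on the upper half-plane. These functions are Lipschitz with constant $1/\eta$ on $\mathrm{Im}\,E\ge\eta$, so the convergence is locally uniform. Since all eigenvalues are real and bounded, the infimum defining $\lambda$ is attained on a fixed compact segment of $\mathrm{Im}\,E=\eta$. Consequently,

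$$\lambda([1,\ell])/\ell\to\Lambda(\eta).$$

### 2. Proof of Theorem 2

*Lower bound.* Take $\eta>\gamma$, and choose $E$ with $\mathrm{Im}\,E=\eta$ and $\mathcal L(E)=\Lambda(\eta)$. By Eq. (D1), (ii) and (iv),

$$|(E-H)^{-1}_{1N}|=\frac{e^{h(N-1)}}{J\chi_{[1,N]}(E)}=e^{N[h-\Lambda(\eta)]+o(N)} .$$

Equation (7) gives $\liminf N^{-1}\ln\sigma_N\ge2[h-\Lambda(\eta)]$. Let $\eta\downarrow\gamma$, and use $\sigma_N\ge1$.

*Upper bound.* Fix $0<\eta<\gamma$ and $0<\theta<1$. Take $\ell$ so large that $\theta(\mu\ell-C_1)\ge C_0+1$. For an interval $I$ of length $\ell$, define

$$a(I)=\min\{h,\ (1-\theta)\lambda(I)/\ell\}.$$

By (iii), $0\le a(I)\le h$ and

$$\ell\,a(I)\le\lambda(I)-C_0-1.\tag{D2}$$

Divide the chain into consecutive blocks of length $\ell$, with a shorter piece at each end. Put $a_j=a(I)$ for $j$ in block $I$, and $a_j=h$ on the end pieces. Choose the grading

$$d_{j+1}/d_j=e^{h-a_j},$$

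which is slowly varying. By Eq. (D1), for $m\le n$ both the $(m,n)$ and $(n,m)$ elements of $(E-\widetilde H)^{-1}$ have modulus at most $|G_{mn}|\exp\big(\sum_{m\le j<n}a_j\big)$.

Suppose that $[m,n]$ contains $k$ full blocks. The rest consists of at most two pieces, each shorter than $\ell$. Facts (i) and (iii) and Eq. (D2) give

$$\lambda([m,n])-\sum_{m\le j<n}a_j\ge k-C_0-2C_1-2\ell h .$$

Together with (ii), this yields

$$|(E-\widetilde H)^{-1}_{mn}|\le C\,e^{-|m-n|/\ell},\qquad\mathrm{Im}\,E\ge\eta,\tag{D3}$$

for a constant $C$. The resolvent of $\widetilde H$ is therefore bounded. By (R) and Lemma C2, there is a simulator with

$$\ln\sigma_N\le2\sum_{\text{blocks }I}\ell\,[h-a(I)]+O(1).$$

The partition has $\ell$ possible offsets. The average of the last sum over the offsets is $\sum_I[h-a(I)]$, taken over all subintervals of length $\ell$. Choose, for each $N$, an offset that does no worse than the average. The ergodic theorem then gives

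$$\limsup_NN^{-1}\ln\sigma_N\le2\,\mathbb E\big[h-a([1,\ell])\big].$$

By (iv) and bounded convergence, the right side tends to $2\max\{0,h-(1-\theta)\Lambda(\eta)\}$ as $\ell\to\infty$. Taking $\theta$ small and $\eta$ close to $\gamma$ completes the proof. ∎

### 3. Proof of Theorem 3

Each moment of the eigenvalue distribution of $H_{0,I}$ is, up to $O(1/|I|)$, an average of a continuous function along an irrational rotation. Such averages converge uniformly in the starting point. Hence (iv) holds uniformly in $\varphi$ and in the position of $I$, and the preceding proof applies to every $\varphi$.

**(a)** Choose $\gamma_{\rm AA}<\eta<\gamma$, so that $\Lambda(\eta)>h$. For small $\theta$ and large $\ell$, every block has $a(I)=h$. Then $D=1$, and the simulator of the open chain is bounded.

For a ring, extend $\Delta_1,\dots,\Delta_N$ periodically to $\mathbb Z$. Take $\ell$ so large that every AA interval with $|I|\ge\ell$ obeys $\lambda(I)\ge h|I|+C_0+1$. If $N\ge\ell$, each period can be cut into AA intervals with lengths between $\ell$ and $2\ell$. The argument for Eq. (D3) then gives

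$$e^{h|m-n|}|G_{mn}|\le Ce^{-|m-n|/2\ell}$$

on every finite segment. By strong resolvent convergence the same bound holds on $\mathbb Z$. The absolutely convergent sum

$$\sum_{j\in\mathbb Z}e^{h(n+jN-m)}G_{m,n+jN}$$

inverts $E-H$ on the ring and has bounded row and column sums. Now (R) and Lemma C2 with $D=1$ apply.

**(b)** Here $\Lambda(\gamma)<h$, so the claim for open chains follows from Theorem 2. For rings we use the potential-theoretic reasoning of Ref. [21]. Expanding the determinant,

$$\det(E-H_{\rm ring})=\det(E-H_{0,\rm ring})-\big(J_L^{N/2}-J_R^{N/2}\big)^2 .$$

By (i) and (iv), the functions $f_N=N^{-1}\ln|\det(E-H_{\rm ring})|$ converge to $\ln J+\max\{\mathcal L(E),h\}$ wherever $\mathrm{Im}\,E>0$ and $\mathcal L(E)\ne h$. They are also locally bounded above.

Suppose that infinitely many rings have no eigenvalue in $\mathrm{Im}\,E>\gamma$. The corresponding $f_N$ are harmonic there. By Harnack's theorem, a subsequence converges to a harmonic function. This limit is constant on the nonempty open set where $\mathcal L<h$, and so is constant everywhere. That contradicts $\mathcal L(E)\to\infty$ as $|E|\to\infty$.

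Every long ring therefore has an eigenvalue with $\mathrm{Im}\,E>\gamma$, which Appendix B excludes for any passive circuit.

**(c), (d)** We use two known facts about the Hermitian AA model with irrational $\beta$.

- On the real axis, $\mathcal L(x)\ge\max\{0,\ln(\Delta/J)\}$, with equality on the spectrum [26].
- The measure $\nu$ is unchanged when $J$ and $\Delta$ are interchanged (Aubry duality [20]).

As $\gamma\downarrow0$, $\mathcal L(x+i\gamma)$ decreases to $\mathcal L(x)$. The first fact therefore gives

$$\Lambda(0^+)=\max\{0,\ln(\Delta/J)\}.$$

Since $h=\ln(J_L/J)$, this proves Eq. (11). It also shows that $\gamma_{\rm AA}>0$ exactly when $\Delta<J_L$.

Finally, apply (iii) and (iv) to the dual chain, whose hopping is $\Delta$. Its Lyapunov exponent on $\mathrm{Im}\,E=\gamma$ is at least $\mathrm{arsinh}(\gamma/2\Delta)$. By duality and Eq. (9),

$$\Lambda(\gamma)\ge\ln(\Delta/J)+\mathrm{arsinh}(\gamma/2\Delta).$$

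For $\Delta<J_L$, the right side equals $h$ at $\gamma=J_L-\Delta^2/J_L$. ∎

### 4. Proof of Proposition 3

Proposition 1 and Theorem 1 give $\gamma_*\le\delta$.

For the converse, let $v$ lie in the support of the disorder. Almost surely, for every integer $\ell$ there is a run of $\ell$ sites with $|\Delta_n-v|<1/\ell$. Take $\psi_n=i^n$ on this run and zero elsewhere. For every chain or ring containing the run,

$$\|(H_N-v-i\delta)\psi\|=O(\ell^{-1/2})\,\|\psi\| .$$

The resolvents at $E=v+i\delta$ are thus not uniformly bounded. Equation (7) excludes a bounded simulator with $\gamma<\delta$, and Theorem 1 gives $\gamma_*\ge\delta$. ∎
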